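\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}

\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\fs}{\textit{fs}}

\title{Thin Sums of Pairs Lie Strictly between\\ Rainbows and Thin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{document}

\maketitle

\section{Introduction}

Blass, Hirst, and Simpson~\cite{BHS} placed Hindman's
Theorem~\cite{Hindman} between ACA$_0$ and ACA$_0^+$. The gap they left
has motivated work both on the theorem itself, most recently by
Liao~\cite{Liao} and by Liu and Patey~\cite{LP}, and on its
weakenings. Here we study the thin set versions introduced by
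Hirschfeldt and Reitzes~\cite{HR}, and answer some of their questions.
Background in computability theory and reverse mathematics can be found
in \cite{Hbook}. This includes the terms \emph{instance} and
\emph{solution}, the cohesiveness principle COH, and the Erd\H os--Moser
Theorem EM.

For $S \subseteq \N$, we write $[S]^n$ for the collection of subsets of
$S$ of size $n$, and $\fs(S)$ for the set of all sums of nonempty finite
subsets of $S$.

\begin{defn}
HT: If $c$ is a coloring of $\N$ with finite range, then $c$ is constant
on $\fs(S)$ for some infinite $S$.

thin-HT: If $c : \N \rightarrow \N$, then there are an infinite $S$ and
a color $i$ that $c$ does not take on $\fs(S)$.

The superscripts $=n$ and $\leq n$ indicate that only sums of exactly
$n$, or at most $n$, distinct elements of $S$ are considered. A
subscript $k$ indicates that there are $k$ colors.
\end{defn}

We will compare these principles with two consequences of Ramsey's
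Theorem for pairs.

\begin{defn}
\emph{Thin Set Theorem for pairs} (TS$^2$): If $c : [\N]^2 \rightarrow
\N$, then $c$ omits some color on $[T]^2$ for some infinite $T$.

\emph{Rainbow Ramsey Theorem for pairs} (RRT$^2_2$): If $c : [\N]^2
\rightarrow \N$ takes each value at most twice, then $c$ is one-to-one
on $[R]^2$ for some infinite $R$.
\end{defn}

Csima, Dzhafarov, Hirschfeldt, Jockusch, Solomon, and
Westrick~\cite{CDHJSW} used an effective form of the Lov\'asz Local
Lemma to derive RRT$^2_2$ from HT$^{=2}_2$. Hirschfeldt and Reitzes
iterated that method to derive it from thin-HT$^{=2}$. Thus over RCA$_0$
we have
\[
\textup{TS}^2 \ \rightarrow\ \textup{thin-HT}^{=2} \ \rightarrow\
\textup{RRT}^2_2.
\]
Patey~\cite{P} had separated the two ends of this chain. In
\cite[Question 4.5]{HR} it is asked how the middle term is related to
each of them, and to HT$^{=2}$. We show that neither implication
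reverses, even in the presence of several other principles.

\begin{thm}
\label{main}
\begin{enumerate}[\upshape (a)]
\item There is an $\omega$-model of $\textup{WKL}_0 + \textup{COH} +
\textup{RRT}^2_2$ in which \textup{thin-HT}$^{=n}$ fails for every $n
\geq 2$.
\item There is an $\omega$-model of $\textup{WKL}_0 + \textup{COH} +
\textup{EM} + \textup{HT}^{=2}$, and hence of \textup{thin-HT}$^{\leq
2}$, in which \textup{TS}$^2$ fails.
\end{enumerate}
In particular, \textup{thin-HT}$^{=2}$ lies strictly between
\textup{RRT}$^2_2$ and \textup{TS}$^2$ over \textup{RCA}$_0$.
\end{thm}

The lower bounds for pairs in \cite{CDHJSW,HR} hold for every
``addition-like'' function in place of addition. Our arguments use the
algebra of addition itself.

In Section~\ref{hard} we prove part (a). The hard instance follows a
rotation of the circle by a $\Delta^0_2$ angle $\alpha$, and each of its
solutions computes a closed null set containing $\alpha$. It follows
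that almost no oracle computes a solution, in contrast with the theorem
of Csima and Mileti~\cite{CM} for RRT$^2_2$. Rotations are a familiar
source of constraints on infinite sumsets, as in the work of Kra,
Moreira, Richter, and Robertson~\cite{KMRR}.

In Section~\ref{easy} we prove part (b), by showing that HT$^{=2}$
preserves countably many hyperimmunities in the sense of
Patey~\cite{P2}. Forcing constructions for Ramsey's Theorem typically
build one set for each color, and cannot control which of them meets a
given requirement. For sums we can fix the color in advance. We do so
using a minimal left ideal of $\beta\N$, and then ask forcing questions
that quantify over syndetic sets rather than over partitions.

In Section~\ref{weihrauch} we give a short negative answer to
\cite[Question 4.4]{HR}: RRT$^2_2$ is not Weihrauch-reducible to
thin-HT$^{=2}$, or even to thin-HT.

We do not determine the strength of the full principle thin-HT, which is
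the main problem left by \cite{HR}. Nor do we settle the remaining part
of Question 4.5 there, on whether thin-HT$^{=2}$ implies HT$^{=2}$. We
return to these problems in Section~\ref{open}.

\section{Rotations as Hard Instances}
\label{hard}

We write $\mu$ for the uniform measure on $2^\omega$. When $\alpha \in
2^\omega$ is used as a real number, we mean $\sum_n \alpha(n)
2^{-n-1}$. Arcs are subsets of $\mathbb R/\mathbb Z$.

\begin{thm}
\label{rotation}
For each $\Delta^0_2$ sequence $\alpha \in 2^\omega$ there is a
computable $c : \N \rightarrow \N$ with the following property. If $n
\geq 2$ and $S$ is a solution to $c$ as an instance of
\textup{thin-HT}$^{=n}$, then $\alpha$ belongs to a $\Pi^{0,S}_1$ class
of measure $0$.
\end{thm}

\begin{proof}
Let $\alpha_0,\alpha_1,\ldots$ be a computable sequence of rationals
converging to $\alpha$, and let
\[
\varphi(z)=\sum_{s<z} \alpha_s.
\]
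For each fixed $x$, the difference $\varphi(z+x)-\varphi(z)$ is a sum of
$x$ consecutive terms of this sequence, so
\begin{equation}
\label{increment}
\lim_z \bigl(\varphi(z+x)-\varphi(z)\bigr) = x\alpha.
\end{equation}
The open arcs $J_i=(2^{-i-1},2^{-i})$ are pairwise disjoint. Let
$c(z)=i$ if $\varphi(z) \bmod 1$ is in $J_i$, and let $c(z)=0$ if there
is no such $i$. Since $\varphi(z)$ is a rational that can be computed
from $z$, the coloring $c$ is computable.

Let $S$ be an infinite set such that no sum of $n$ distinct elements of
$S$ has color $i$. Let $w$ be the sum of the $n-2$ least elements of
$S$, and let $T$ consist of the remaining elements. By compactness, the
sequence $(\varphi(w+y) \bmod 1)_{y \in T}$ has a subsequence converging
to some $t$.

Fix $x \in T$. By (\ref{increment}), along the same subsequence
$\varphi(w+y+x) \bmod 1$ converges to $t+x\alpha$. For $y \neq x$ these
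points lie outside the open set $J_i$, and hence so does their limit.
Let $J$ be a nonempty open arc with rational endpoints contained in
$J_i-t$. We have shown that $\alpha$ belongs to
\[
\mathcal K=\{\beta \in 2^\omega : (\forall x \in T)\ x\beta \bmod 1
\notin J\},
\]
which is a $\Pi^{0,S}_1$ class. By a theorem of Weyl~\cite{Weyl}, if
$x_0,x_1,\ldots$ are distinct integers then for almost every $\beta$ the
sequence $x_0\beta,x_1\beta,\ldots$ is uniformly distributed modulo $1$.
Thus $\mu(\mathcal K)=0$.
\end{proof}

To use this theorem we need a notion of randomness that rules out
membership in null $\Pi^0_1$ classes, and that can be retained by a
$\Delta^0_2$ sequence while we add paths through trees, cohesive sets,
and random sets to the oracle. The following one is a relative of the
bounded randomness notions of Brodhead, Downey, and Ng~\cite{BDN}.

\begin{defn}
A \emph{$Z$-test} consists of a $Z$-computable function $\ell$ and
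uniformly $Z$-c.e.\ sets $V_n \subseteq 2^{\ell(n)}$ such that $|V_n|
\leq 2^{\ell(n)-n}$. It \emph{captures} $\alpha$ if $\alpha \uhr \ell(n)
\in V_n$ for all $n$. We say that $\alpha$ is \emph{$Z$-elusive} if no
$Z$-test captures it.
\end{defn}

If $\alpha$ is $Z$-elusive then it is $Y$-elusive for all $Y \leq_T Z$.
Furthermore, it belongs to no null $\Pi^{0,Z}_1$ class. Indeed, given a
$Z$-computable tree whose set of paths is null, we obtain a $Z$-test
capturing all of its paths by searching, for each $n$, for a level at
which the tree contains at most a $2^{-n}$ fraction of all strings.

An \emph{oracle test} is a pair $(\Lambda,U)$, where $\Lambda$ is a
Turing functional and $U^Y_n$ is $Y$-c.e.\ uniformly in $Y$ and $n$,
with the following properties for all $Y$ and $n$. If $\Lambda^Y(n)$
diverges then $U^Y_n$ is empty. Otherwise $U^Y_n$ is a set of at most
$2^{\Lambda^Y(n)-n}$ strings of length $\Lambda^Y(n)$. These
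restrictions can be imposed on an enumeration as it proceeds, so there
is an effective list of oracle tests that yields all $Y$-tests for every
$Y$. We say that $Y$ \emph{defeats} $(\Lambda,U)$ if there is an $n$
such that no initial segment of $\alpha$ is in $U^Y_n$. Then $\alpha$ is
$Y$-elusive if and only if $Y$ defeats every oracle test.

\begin{lem}
\label{exists}
There is a $\Delta^0_2$ sequence that is $\emptyset$-elusive.
\end{lem}

\begin{proof}
We build $\alpha$ by finite extensions, computably in $\emptyset'$.
Given the current string $\sigma$ and the next oracle test
$(\Lambda,U)$, let $n=|\sigma|+1$. Using $\emptyset'$, we can decide
whether $\Lambda^\emptyset(n)$ converges, and then find the finite set
$U^\emptyset_n$. The sequences extending its elements have measure at
most $2^{-n}<2^{-|\sigma|}$, so we can properly extend $\sigma$ to a
string incomparable with all of these elements.
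\end{proof}

In the next three lemmas, we assume that $\alpha$ is $Z$-elusive.

\begin{lem}
\label{wkl}
Every nonempty $\Pi^{0,Z}_1$ class has an element $Y$ such that $\alpha$
is $(Z \oplus Y)$-elusive.
\end{lem}

\begin{proof}
By compactness, it is enough to show that for each nonempty
$\Pi^{0,Z}_1$ class $\mathcal P$ and each oracle test $(\Lambda,U)$,
there is a nonempty $\Pi^{0,Z}_1$ subclass of $\mathcal P$ such that $Z
\oplus Y$ defeats $(\Lambda,U)$ for all $Y$ in this subclass. If
$\Lambda^{Z \oplus Y}(n)$ diverges for some $n$ and some $Y \in \mathcal
P$, then we take the class of all such $Y$ for this $n$.

Otherwise, by compactness, there is a $Z$-computable $\ell$ such that
$\Lambda^{Z \oplus Y}(n) \leq \ell(n)$ for all $n$ and all $Y \in
\mathcal P$. For $\sigma \in 2^{\ell(n)}$, let $\mathcal P_{n,\sigma}$
be the $\Pi^{0,Z}_1$ class of all $Y \in \mathcal P$ such that no
initial segment of $\sigma$ is in $U^{Z \oplus Y}_n$. Let $V_n$ be the
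set of $\sigma \in 2^{\ell(n)}$ such that $\mathcal P_{n,\sigma}$ is
empty. These sets are uniformly $Z$-c.e. By considering any one element
of $\mathcal P$, we see that $|V_n| \leq 2^{\ell(n)-n}$. So there is an
$n$ such that $\sigma=\alpha \uhr \ell(n)$ is not in $V_n$, and
$\mathcal P_{n,\sigma}$ is the required subclass.
\end{proof}

When a finite set $F$ is used as part of an oracle, we count a
computation only if all of its queries to $F$ are at most $\max F$.

\begin{lem}
\label{coh}
Every $Z$-computable instance of \textup{COH} has a solution $G$ such
that $\alpha$ is $(Z \oplus G)$-elusive.
\end{lem}

\begin{proof}
We use Mathias conditions $(F,X)$, where $F$ is finite, $X$ is infinite
and $Z$-computable, and every element of $X$ exceeds every element of
$F$. A sufficiently generic set is infinite and cohesive for the given
instance. So it is enough to extend a given condition $(F,X)$ to one
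ensuring that $Z \oplus G$ defeats a given oracle test $(\Lambda,U)$. If
there is an $n$ such that $\Lambda^{Z \oplus (F \cup E)}(n)$ diverges
for all finite $E \subseteq X$, then $(F,X)$ already does so.

Otherwise, for each $n$, search for a finite $E_0 \subseteq X$ for which
this computation converges, and let $\ell(n)$ be its value. Given $E_k$,
search for a finite end extension $E_{k+1} \subseteq X$ of $E_k$ for
which $U^{Z \oplus (F \cup E_{k+1})}_n$ has more than $k$ elements. Let
$V_n$ be the union of the sets $U^{Z \oplus (F \cup E_k)}_n$ over all
$k$ for which $E_k$ is found. These sets increase with $k$ and have size
at most $2^{\ell(n)-n}$, so we have defined a $Z$-test, and for each $n$
there is a last $k$ for which $E_k$ is found.

For this $k$, the set $V_n$ has at least $k$ elements, and no further
end extension within $X$ yields more than $k$ elements. Thus $U^{Z
\oplus G}_n=V_n$ for every infinite $G$ satisfying the condition with
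stem $F \cup E_k$ and the remaining tail of $X$ as its reservoir. Choose
$n$ such that $\alpha \uhr \ell(n) \notin V_n$, and pass to the
corresponding condition.
\end{proof}

\begin{lem}
\label{random}
For almost every $R$, the sequence $\alpha$ is $(Z \oplus R)$-elusive.
\end{lem}

\begin{proof}
Suppose otherwise. Then there is an oracle test $(\Lambda,U)$ such that
the Borel set $\mathcal G$ of all $R$ for which $Z \oplus R$ does not
defeat it has positive measure. By the Lebesgue Density Theorem,
$\mathcal G$ has relative measure greater than $3/4$ above some string.
By building this string into the test, we can assume that $\mu(\mathcal
G)>3/4$.

Given $n$, we can $Z$-computably find a clopen set $\mathcal C_n$ of
measure greater than $3/4$ on which $\Lambda^{Z \oplus R}(n+1)$
converges, together with a bound $\ell(n)$ on its values there. Let
$V_n$ be the set of all $\sigma \in 2^{\ell(n)}$ such that
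\[
\mu\bigl(\{R \in \mathcal C_n : \text{some initial segment of $\sigma$
is in } U^{Z \oplus R}_{n+1}\}\bigr) > \tfrac12.
\]
These sets are uniformly $Z$-c.e. By Fubini's Theorem, $\frac12 |V_n|
2^{-\ell(n)} \leq 2^{-n-1}$, so they form a $Z$-test. Since
$\mu(\mathcal C_n \cap \mathcal G)>1/2$ for all $n$, this test captures
$\alpha$, which is a contradiction.
\end{proof}

For the rest of this section, let $\alpha$ be as in Lemma \ref{exists},
and let $c$ be the coloring obtained from $\alpha$ by Theorem
\ref{rotation}. If $\alpha$ is $Z$-elusive, then $Z$ computes no
solution to $c$ as an instance of thin-HT$^{=n}$ for any $n \geq 2$. So
Lemma \ref{random} has the following consequence.

\begin{cor}
There is a computable instance of \textup{thin-HT}$^{=2}$ such that the
class of oracles that compute a solution has measure $0$. The same holds
for \textup{HT}$^{=2}_2$.
\end{cor}

For the second statement, consider the coloring $z \mapsto
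\min(c(z),1)$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Csima and Mileti~\cite{CM} showed that if $R$ is $2$-random relative to
$Z$, then every $Z$-computable instance of RRT$^2_2$ has a $(Z \oplus
R)$-computable solution. So by Lemmas \ref{wkl}--\ref{random}, if
$\alpha$ is $Z$-elusive then each $Z$-computable instance of Weak
K\"onig's Lemma, COH, or RRT$^2_2$ has a solution $Y$ such that $\alpha$
is $(Z \oplus Y)$-elusive.

We can therefore build $\emptyset=Z_0 \leq_T Z_1 \leq_T \cdots$ so that
$\alpha$ is $Z_s$-elusive for all $s$, and each instance of one of these
three principles that is computable in some $Z_s$ has a solution
computable in some $Z_t$. The Turing ideal generated by the $Z_s$ is an
$\omega$-model of $\textup{WKL}_0+\textup{COH}+\textup{RRT}^2_2$. It
contains $c$, but contains no solution to $c$ as an instance of
thin-HT$^{=n}$ for any $n \geq 2$.
\end{proof}

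\section{Preserving Hyperimmunity with HT$^{=2}$}
\label{easy}

A function $f$ is \emph{$Z$-hyperimmune} if there is no $Z$-computable
$h$ such that $h(n) \geq f(n)$ for all $n$. An infinite set is
$Z$-hyperimmune if the function listing its elements in increasing order
is. A principle \emph{preserves $\omega$ hyperimmunities} if for every
$Z$ and all $Z$-hyperimmune sets $B_0,B_1,\ldots$, each $Z$-computable
instance has a solution $G$ such that every $B_e$ is $(Z \oplus
G)$-hyperimmune.

\begin{thm}
\label{preserve}
\textup{HT}$^{=2}$ preserves $\omega$ hyperimmunities.
\end{thm}

We first explain how this theorem gives part (b) of Theorem \ref{main}.
We need the following result.

\begin{thm}[Patey~\cite{P2}]
\label{patey}
Weak K\"onig's Lemma, \textup{COH}, and \textup{EM} preserve $\omega$
hyperimmunities.
\end{thm}

The instance of TS$^2$ used in the next proof also comes from \cite{P2}.

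\begin{proof}[Proof of Theorem \ref{main}(b)]
Define $g : \N \rightarrow \N$ by finite extensions, computably in
$\emptyset'$. At stage $\langle e,i \rangle$, suppose that $g$ has been
defined on $[0,m)$. Let $g(m)=i$, and if $\Phi_e(m)$ converges then also
let $g(x)=i$ for all $x$ with $m<x \leq \Phi_e(m)$. Each set $B_i=\{x :
g(x) \neq i\}$ is infinite. This stage ensures that $\Phi_e(m)$ does not
bound the $(m+1)$st element of $B_i$, so each $B_i$ is hyperimmune.

By the Limit Lemma, there is a computable $d : [\N]^2 \rightarrow \N$
with $\lim_y d(\{x,y\})=g(x)$ for all $x$. If $T$ is infinite and $d$
omits $i$ on $[T]^2$, then $T \subseteq B_i$, so $B_i$ is not
$T$-hyperimmune.

Using Theorems \ref{preserve} and \ref{patey}, we can proceed as in the
proof of part (a) to build an $\omega$-model of
$\textup{WKL}_0+\textup{COH}+\textup{EM}+\textup{HT}^{=2}$ such that
every $B_i$ is $Z$-hyperimmune for every $Z$ in the model. This model
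contains $d$ but no solution to $d$.

Finally, HT$^{=2}$ implies thin-HT$^{\leq 2}$. Given $c : \N \rightarrow
\N$, apply HT$^{=2}$ to the coloring $c'(z)=\min(c(z),2)$, and then pass
to an infinite subset of the solution on which $c'$ is constant. Sums of
at most two elements of this subset omit one of the three colors of
$c'$, and hence a color of $c$.
\end{proof}

Hirschfeldt and Reitzes also suggested looking for a dividing line among
the versions of HT in which several colors are allowed in a solution.
For $1 \leq j<k$, let HT$^{\leq 2}_{k,j}$ state that for each
$k$-coloring of $\N$ there is an infinite set whose sums of at most two
elements have at most $j$ colors. Carlucci, Ko\l odziejczyk, Lepore, and
Zdanowski~\cite{CKLZ} showed that HT$^{\leq 2}_{4,1}$ implies ACA$_0$.
Once a second color is allowed, not even TS$^2$ follows.

\begin{cor}
If $2 \leq j<k$, then over \textup{RCA}$_0$ the principle
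\textup{HT}$^{\leq 2}_{k,j}$ is strictly stronger than
\textup{RRT}$^2_2$ and does not imply \textup{TS}$^2$.
\end{cor}

\begin{proof}
By merging all colors from $k-1$ on, we see that this principle implies
thin-HT$^{=2}$. So it implies RRT$^2_2$ by \cite{HR}, and fails in the
model of Theorem \ref{main}(a). It follows from HT$^{=2}$ by the
argument in the last paragraph of the previous proof, so it holds in the
model of Theorem \ref{main}(b).
\end{proof}

We now prepare for the proof of Theorem \ref{preserve}. Let $X-a=\{y \in
\N : a+y \in X\}$. Let $\beta\N$ be the space of ultrafilters on $\N$,
with numbers identified with principal ultrafilters, and with addition
given by
\[
X \in p+q \iff \{a : X-a \in q\} \in p.
\]
In particular, $X \in a+q$ if and only if $X-a \in q$. The following
facts are standard; see Hindman and Strauss~\cite{HS}. Addition is
associative. The map $p \mapsto p+q$ is continuous for every $q$, and
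the map $q \mapsto a+q$ is continuous for every $a \in \N$. There is a
minimal left ideal $L$ of $\beta\N$. It is compact, consists of
nonprincipal ultrafilters, satisfies $\beta\N+q=L$ for all $q \in L$,
and contains an element $u$ with $u+u=u$.

Fix such $L$ and $u$, and give $L$ the subspace topology. Every $q \in
L$ has the form $p+u$, so
\begin{equation}
\label{identity}
q+u=q \quad \text{for all } q \in L.
\end{equation}
Say that $P \subseteq \N$ is \emph{$b$-syndetic} if it meets $[m,m+b)$
for every $m$. For each $b$, the $b$-syndetic sets form a $\Pi^0_1$
class.

\begin{lem}
\label{syndetic}
\begin{enumerate}[\upshape (i)]
\item If $V \subseteq L$ is nonempty and open, and $q \in L$, then $\{a
: a+q \in V\}$ is $b$-syndetic for some $b$.
\item If $P$ is $b$-syndetic for some $b$, then there is an $a \in P$
such that $P-a \in u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For each $r \in L$, the set $\N+r$ is dense in $\beta\N+r=L$. So the
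open sets $\{r \in L : a+r \in V\}$ for $a \in \N$ cover $L$. By
compactness, there is a $b$ such that those with $a<b$ cover $L$. Now
apply this fact to $r=m+q$ for each $m$.

(ii) The sets $P-m$ with $m<b$ cover $\N$, so one of them is in $u$.
Thus $P$ belongs to an ultrafilter $r=m+u \in L$. By (\ref{identity}),
we have $\{a : P-a \in u\} \in r$, so this set meets $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
Let $c : \N \rightarrow k$ be $Z$-computable, and let $f_0,f_1,\ldots$
be $Z$-hyperimmune functions.

We begin by choosing the color of our solution. The finitely many sets
$Q_i=\{q \in L : c^{-1}(i) \in q+q\}$ cover $L$, so they cannot all be
nowhere dense. Fix $i$ and a nonempty open $W \subseteq L$ in which
$Q_i$ is dense, and let $A=c^{-1}(i)$. Then
\begin{equation}
\label{dense}
\text{every nonempty open subset of $W$ contains a $q$ with $A \in
q+q$.}
\end{equation}
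Say that a set is \emph{good} if the sum of any two distinct elements of
it is in $A$. Say that $X \subseteq \N$ is \emph{large} if it belongs to
some ultrafilter in $W$. Large sets are infinite, and remain large when
finitely many elements are removed. For a finite set $E$, let
\[
X_E=\{y \in X : y>x \text{ and } x+y \in A \text{ for all } x \in E\}.
\]

\begin{lem}
\label{one}
If $X$ is large then $X_{\{x\}}$ is large for some $x \in X$.
\end{lem}

\begin{proof}
By (\ref{dense}), there is a $q \in W$ such that $X \in q$ and $A \in
q+q$. Then $X \cap \{x : A-x \in q\}$ is in $q$, and for any element $x$
of this set, $X_{\{x\}} \in q$.
\end{proof}

Largeness is not an effective notion, so we cannot search for the finite
sets $E$ for which $X_E$ is large. The next lemma provides a sufficient
condition whose only infinite parameter ranges over a $\Pi^0_1$ class,
and shows that no value of that parameter is too restrictive. For $t \in
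\N$ and $P \subseteq \N$, say that a set $E$ is \emph{$(t,P)$-admissible}
if there is an $a \in P$ such that
\[
E \subseteq t+(P-a).
\]

\begin{lem}
\label{key}
For each large set $X$ there are numbers $t$ and $b$ with the following
properties.
\begin{enumerate}[\upshape (i)]
\item There is a $b$-syndetic $P^*$ such that $X_E$ is large for every
finite $(t,P^*)$-admissible $E$.
\item For every $b$-syndetic $P$, there is an $a \in P$ such that $X
\cap (t+(P-a))$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O=\{r \in W : X \in r\}$, which is nonempty and open. By
(\ref{dense}), there is a $q \in O$ with $A \in q+q$. Choose $B \in q$
such that every ultrafilter in $L$ that contains $B$ is in $O$. By
(\ref{identity}), the set $\{t : B \in t+u\}$ is in $q$. The set $\{t :
A \in t+q\}$ is also in $q$. Let $t$ belong to both. Since $t+u \in L$,
we have
\[
t+u \in O \quad \text{and} \quad A \in t+q.
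\]
The set $V=\{r \in O : A \in t+r\}$ is open and contains $q$. Let
$P^*=\{a : a+q \in V\}$. By Lemma \ref{syndetic}(i), there is a $b$ such
that $P^*$ is $b$-syndetic.

For (i), let $a \in P^*$, let $E \subseteq t+(P^*-a)$ be finite, and let
$r=a+q$. Then $r \in V \subseteq O$, so $r \in W$ and $X \in r$. Each $x
\in E$ has the form $t+d$ with $d+a \in P^*$. Then $d+r=(d+a)+q \in V$,
so $A \in t+d+r=x+r$, or in other words $A-x \in r$. Since $E$ is finite
and $r$ is nonprincipal, $X_E \in r$.

For (ii), use Lemma \ref{syndetic}(ii) to find $a \in P$ with $P-a \in
u$. Then $t+(P-a)$ belongs to the ultrafilter $t+u$. This ultrafilter is
in $O$, so it is in $W$ and contains $X$.
\end{proof}

A \emph{condition} is a pair $(F,X)$ such that
\begin{enumerate}
\item $F$ is finite and good,
\item $x<y$ and $x+y \in A$ for all $x \in F$ and $y \in X$,
\item $X$ is large, and
\item every $f_e$ is $(Z \oplus X)$-hyperimmune.
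\end{enumerate}
A condition $(F',X')$ \emph{extends} $(F,X)$ if $F \subseteq F'
\subseteq F \cup X$ and $X' \subseteq X$. A set $G$ \emph{satisfies}
$(F,X)$ if $G$ is infinite and good, and $F \subseteq G \subseteq F \cup
X$.

The pair $(\emptyset,\N)$ is a condition. Suppose that $(F,X)$ is a
condition, $E \subseteq X$ is finite and good, and $X_E$ is large. Then
$(F \cup E,X_E)$ is a condition extending $(F,X)$, since $X_E \leq_T Z
\oplus X$. In particular, by Lemma \ref{one}, every condition has an
extension with a larger first component.

\begin{lem}
\label{requirement}
Let $(F,X)$ be a condition, $\Phi$ a Turing functional, and $e \in \N$.
There are an $n$ and an extension of $(F,X)$ such that for every $G$
satisfying this extension, $\Phi^{Z \oplus G}(n)$ either diverges or is
less than $f_e(n)$.
\end{lem}

\begin{proof}
Let $t$, $b$, and $P^*$ be obtained from $X$ by Lemma \ref{key}. Let
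$\mathcal E_n$ be the collection of all finite good $E \subseteq X$ such
that $\Phi^{Z \oplus (F \cup E)}(n)$ converges. Let $\mathcal C_n$ be
the class of all $b$-syndetic $P$ such that no element of $\mathcal E_n$
is $(t,P)$-admissible. The collections $\mathcal E_n$ are uniformly $(Z
\oplus X)$-c.e., and admissibility of a finite set is a $\Sigma^0_1$
property of $P$. So the $\mathcal C_n$ are $\Pi^{0,Z \oplus X}_1$
classes, uniformly in $n$.

First suppose that some $\mathcal C_n$ is nonempty. By the relativized
Hyperimmune-Free Basis Theorem~\cite{JS}, there is a $P \in \mathcal
C_n$ such that every $(Z \oplus X \oplus P)$-computable function is
majorized by a $(Z \oplus X)$-computable one. Then all of
$f_0,f_1,\ldots$ are $(Z \oplus X \oplus P)$-hyperimmune. By Lemma
\ref{key}(ii), there is an $a \in P$ such that $Y=X \cap (t+(P-a))$ is
large. Since $Y \leq_T X \oplus P$, the pair $(F,Y)$ is a condition
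extending $(F,X)$.

Suppose that $G$ satisfies $(F,Y)$ and $\Phi^{Z \oplus G}(n)$ converges.
A sufficiently long initial segment of $G$ then has the form $F \cup E$
with $E \subseteq Y$ and $E \in \mathcal E_n$. But every subset of $Y$
is $(t,P)$-admissible, contradicting the fact that $P \in \mathcal C_n$.
So in this case $(F,Y)$ is as required.

Now suppose that every $\mathcal C_n$ is empty. By compactness, given
$n$ we can $(Z \oplus X)$-computably find a finite $\mathcal D_n
\subseteq \mathcal E_n$ such that for every $b$-syndetic $P$, some
element of $\mathcal D_n$ is $(t,P)$-admissible. Let
\[
h(n)=\max\{\Phi^{Z \oplus (F \cup E)}(n) : E \in \mathcal D_n\}.
\]
Since $h$ is $(Z \oplus X)$-computable, there is an $n$ with
$h(n)<f_e(n)$. Choose a $(t,P^*)$-admissible $E \in \mathcal D_n$. By
Lemma \ref{key}(i), $X_E$ is large, so $(F \cup E,X_E)$ is a condition
extending $(F,X)$. For every $G$ satisfying it, $\Phi^{Z \oplus G}(n)
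\leq h(n)<f_e(n)$.
\end{proof}

By Lemmas \ref{one} and \ref{requirement}, there is a sequence of
conditions $(F_s,X_s)$, each extending the previous one, such that
$|F_s| \geq s$ and each pair $\Phi,e$ is dealt with as in Lemma
\ref{requirement} by one of these conditions. The set $G=\bigcup_s F_s$
satisfies all of them. So $G$ is a solution to $c$ as an instance of
HT$^{=2}$, and every $f_e$ is $(Z \oplus G)$-hyperimmune.
\end{proof}

\section{Weihrauch Reducibility}
\label{weihrauch}

Recall that $P$ is \emph{Weihrauch-reducible} to $Q$ if there are Turing
functionals $\Phi$ and $\Psi$ such that for each instance $d$ of $P$,
the set $\Phi^d$ is an instance of $Q$, and $\Psi^{d \oplus S}$ is a
solution to $d$ whenever $S$ is a solution to $\Phi^d$. Hirschfeldt and
Reitzes~\cite{HR} gave such a reduction from RRT$^2_2$ to the form of
thin-HT$^{=2}$ in which a solution must name an omitted color. That
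extra information cannot be dispensed with, because without it a finite
part of a solution says nothing about the instance.

\begin{lem}
\label{tolerant}
For each $c : \N \rightarrow \N$ and each binary string $\sigma$, there
is a solution to $c$ as an instance of \textup{thin-HT} whose
characteristic function extends $\sigma$.
\end{lem}

\begin{proof}
Let $F=\{x : \sigma(x)=1\}$, let $D=\fs(F) \cup \{0\}$, and let
$k=2|D|$. Let $c'(z)=\min(c(z),k)$. Apply HT to the finite coloring $z
\mapsto (c'(w+z))_{w \in D}$, and remove the numbers less than
$|\sigma|$ from the solution to obtain an infinite set $S$. Then $c'$
takes at most $|D|$ values on $\fs(F)$, and at most $|D|$ values on
$D+\fs(S)$. So it omits one of its $k+1$ possible values on $\fs(F \cup
S)$, and $c$ omits the same value there.
\end{proof}

\begin{thm}
\textup{RRT}$^2_2$ is not Weihrauch-reducible to \textup{thin-HT}, and
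hence is not Weihrauch-reducible to any \textup{thin-HT}$^{=n}$ or
\textup{thin-HT}$^{\leq n}$.
\end{thm}

\begin{proof}
Suppose that $\Phi$ and $\Psi$ give a reduction. Let $d : [\N]^2
\rightarrow \N$ be one-to-one, let $S$ be a solution to $\Phi^d$, and
let $a<b$ be elements of $\Psi^{d \oplus S}$. Choose $m>b$ such that the
computations of $\Psi^{d \oplus S}(a)$ and $\Psi^{d \oplus S}(b)$ use
only $S \uhr m$ and the values of $d$ on pairs of numbers less than $m$.

Define $d'$ by letting $d'(\{b,y\})=d(\{a,y\})$ for $y \geq m$, and
letting $d'$ agree with $d$ on all other pairs. Then $d'$ takes each
value at most twice. By Lemma \ref{tolerant}, $\Phi^{d'}$ has a solution
$S'$ extending $S \uhr m$. The infinite set $\Psi^{d' \oplus S'}$
contains $a$, $b$, and some $y \geq m$. But $d'(\{a,y\})=d'(\{b,y\})$,
so this set is not a solution to $d'$.
\end{proof}

\section{Open Questions}
\label{open}

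Neither of our models distinguishes thin-HT$^{=2}$ from HT$^{=2}$, so
one part of \cite[Question 4.5]{HR} remains.

\begin{q}
Does thin-HT$^{=2}$ imply HT$^{=2}$, or at least HT$^{=2}_2$, over
RCA$_0$?
\end{q}

The colorings of Section~\ref{hard} suggest a test case. For a
$\Delta^0_2$ angle $\alpha$, a thin solution gives an infinite set $T$
such that $T\alpha$ misses some arc, which may be very short. The issue
is whether thin-HT$^{=2}$ can also be used to confine $T\alpha$ to a
short arc.

In Lemma \ref{key}, a sum that involves an element of $E$ involves at
most one later element, which is why a single translate of a single
syndetic set is enough. Longer sums impose several constraints at once,
and our proof does not cover them.

\begin{q}
Is there an $n$ such that thin-HT$^{\leq n}$ implies TS$^2$ over
RCA$_0$?
\end{q}

\begin{q}
Does EM imply HT$^{=2}$, or thin-HT$^{=2}$, over RCA$_0$? Does either of
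the latter imply COH?
\end{q}

Finally, our methods do not address the questions from \cite{HR} of
whether thin-HT is provable in ACA$_0$ and whether it implies HT.

\end{document}
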